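\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\diver}{\operatorname{div}}

\title[A short proof of the $C^2$ anisotropic Bernstein theorem]
{A Short Proof of the $C^2$-Perturbative Bernstein Theorem for
Anisotropic Minimal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Lan that, for
$1\le n\le7$, every entire $\Phi$-anisotropic minimal graph over $\R^n$
is a hyperplane when $\Phi$ is sufficiently $C^2$-close to the area
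integrand. The proof needs no regularity theorem for anisotropic
minimizers. We rescale at an extremal pair of points with separated
normals, and the De Giorgi--Nash estimate then carries both normals to
the limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns entire graphs in $\R^{n+1}$ that are critical for the
anisotropic area
\[
 \mathcal A_\Phi(\Sigma)=\int_\Sigma\Phi(\nu)\,d\Hn .
\]
Here $\nu$ is the unit normal of the oriented hypersurface $\Sigma$. The
\emph{integrand} $\Phi$ is a convex, positively one-homogeneous function
on $\R^{n+1}$, positive and of class $C^2$ away from the origin. It need
not be even. With $\varphi(z):=\Phi(-z,1)$, the upward oriented graph of
$u\colon\R^n\to\R$ is critical exactly when
\begin{equation}\label{eq:pde}
 \diver\bigl(D\varphi(Du)\bigr)=0 .
\end{equation}

For the area integrand $\Phi=|\cdot|$, entire solutions of \eqref{eq:pde}
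are affine when $n\le7$, by the work of Bernstein, Fleming \cite{Fleming},
De Giorgi \cite{DeGiorgi}, Almgren \cite{Almgren} and Simons
\cite{Simons}. Bombieri, De Giorgi and Giusti \cite{BDG} found nonaffine
solutions for $n\ge8$. For arbitrary uniformly elliptic integrands the
threshold is lower: rigidity holds for $n=2$ (Jenkins \cite{Jenkins}) and
$n=3$ (Simon \cite{Simon}), and can fail for $n=4$ (Mooney--Yang
\cite{MY}).

Near the area integrand, the full range $n\le7$ survives. Simon
\cite{Simon} showed this under $C^3$ closeness, and Mooney and Yang
\cite[Section~6.4]{MY} asked whether $C^2$ closeness is enough. The
obstacle is that it gives ellipticity bounds, but no modulus of continuity
for the coefficients of the equation. Chen and Lan \cite{CL} answered the
question for entire graphs, using Figalli's $\varepsilon$-regularity
theorem for anisotropic minimizing currents \cite{Figalli}. Ji and Sheng
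\cite{JS} then proved flatness of complete stable immersions under $C^2$
closeness for $2\le n\le6$, which includes entire graphs in those
dimensions. They construct a complete limit immersion from local charts
and apply the stable Bernstein theorem for area. That theorem is false for
$n=7$.

We give a short proof of the result of Chen and Lan in its whole range.

\begin{theorem}[{Chen--Lan \cite[Theorem~1.1]{CL}}]\label{thm:main}
For each $1\le n\le7$ there is $\delta_n>0$ such that, if
\[
 \|\Phi-1\|_{C^2(\Sph^n)}<\delta_n,
\]
then every solution $u\in C^2(\R^n)$ of \eqref{eq:pde} is affine.
\end{theorem}

We keep the outline of \cite{CL}. A nonflat graph contains two points
whose normals are at distance at least $1$. Given counterexamples with
$\Phi_j\to|\cdot|$, one rescales by the distance between these points and
shows that the subgraphs converge in $L^1_{\mathrm{loc}}$ to a halfspace.
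The difficulty is that such weak convergence does not control the normals
at the two points. In \cite{CL} the pair is arbitrary, and this control
comes from Figalli's theorem. We instead take a pair that minimizes
\[
 3|p-q|+|p|+|q| .
\]
Near each point of such a pair the surface is automatically a Lipschitz
graph, at the scale $|p-q|$. The De Giorgi--Nash estimate then bounds the
volume between the surface and its tangent plane, and a volume bound
survives $L^1_{\mathrm{loc}}$ convergence. The limiting halfspace would
therefore have two different normals.

This choice is a form of point-picking, which White \cite{White} used to
prove regularity estimates for solutions already known to be smooth. The
closest earlier argument is that of Ji and Sheng \cite{JS}, who also select
a scale from the oscillation of the Gauss map and then apply the
De Giorgi--Nash estimate. The gain here is that only two balls have to be
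controlled, and only a volume bound has to pass to the limit. No limit
immersion is built and stability is not used. Nor do we need the currents,
anisotropic density estimates, gluing, excess convergence or covering
argument of \cite{CL}. Apart from basic facts on sets of finite perimeter,
we quote only the De Giorgi--Nash estimate and three textbook facts about
\emph{Euclidean} perimeter minimizers. As in \cite{CL}, the constant
$\delta_n$ is not explicit.

Section~\ref{sec:compactness} obtains the limit set from a calibration.
Section~\ref{sec:rigidity} shows that a nontrivial limit is a halfspace.
Section~\ref{sec:proof} constructs the extremal pair and proves
Theorem~\ref{thm:main}.

\section{Calibration and Compactness}\label{sec:compactness}

In this section we record the ellipticity of the equation and show that
limits of subgraphs minimize the Euclidean perimeter.

We assume throughout that $\|\Phi-1\|_{C^2(\Sph^n)}<1/4$. For
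$\nu\in\Sph^n$ and $\tau\perp\nu$, homogeneity gives $D^2\Phi(\nu)\nu=0$
and $D^2\Phi(\nu)[\tau,\tau]
=\nabla^2_{\Sph^n}\Phi(\nu)[\tau,\tau]+\Phi(\nu)|\tau|^2$. Hence
\begin{equation}\label{eq:elliptic}
 \tfrac12|\tau|^2\le D^2\Phi(\nu)[\tau,\tau]\le\tfrac32|\tau|^2 .
\end{equation}
Let $z,h\in\R^n$ and $W=\sqrt{1+|z|^2}$. The projection of $(h,0)$ onto
$(-z,1)^\perp$ has length between $|h|/W$ and $|h|$, and $D^2\Phi$ is
homogeneous of degree $-1$. Therefore
\begin{equation}\label{eq:graph-elliptic}
 \frac{|h|^2}{2W^3}\le D^2\varphi(z)[h,h]\le\frac{3|h|^2}{2W}.
\end{equation}
For $n=1$, equation \eqref{eq:pde} thus reduces to $u''=0$. From now on
$n\ge2$.

Let $u$ be a $C^2$ function with graph $\Sigma$ and upward unit normal
$\nu$. Extend $\nu$ to be independent of the last variable, and put
\[
 Z:=D\Phi(\nu)=D\Phi(-Du,1).
\]
If $\tau_1,\dots,\tau_n$ is an orthonormal basis of the tangent space at a
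point of $\Sigma$, then $D^2\Phi(\nu)\nu=0$ gives, at that point,
\begin{equation}\label{eq:divergence}
 -\diver\bigl(D\varphi(Du)\bigr)=\diver_{\R^{n+1}}Z
 =\sum_{i=1}^nD^2\Phi(\nu)[\tau_i,\partial_{\tau_i}\nu].
\end{equation}
The last expression does not depend on coordinates. So if $u$ solves
\eqref{eq:pde}, and a piece of $\Sigma$ is an upward oriented graph in
other orthonormal coordinates, then the new graph function also solves
\eqref{eq:pde}, with $\Phi$ written in the new coordinates. The bounds
\eqref{eq:elliptic} and \eqref{eq:graph-elliptic} are unchanged.

Balls $B_r(p)$ are open balls in $\R^{n+1}$, and $B_r=B_r(0)$. Sets of
locally finite perimeter are identified up to null sets, and $\partial E$
denotes the support of $|D\chi_E|$. Convergence of sets means
$L^1_{\mathrm{loc}}$ convergence of their characteristic functions. We call
$E$ a \emph{minimizer} if $|D\chi_E|(B_R)\le|D\chi_F|(B_R)$ whenever $F$ has
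locally finite perimeter and $E\triangle F\Subset B_R$. It is
\emph{nontrivial} if neither $E$ nor its complement is null, and
\emph{directed} if $\partial_{n+1}\chi_E\le0$ as a distribution. Subgraphs
are directed, and so are limits of directed sets.

\begin{lemma}[Compactness]\label{lem:compactness}
Let $u_j\in C^2(\R^n)$ solve \eqref{eq:pde} for integrands $\Phi_j$ with
$\varepsilon_j:=\sup_{\Sph^n}|\Phi_j-1|\to0$. Then a subsequence of the
subgraphs $E_j=\{(x,t):t<u_j(x)\}$ converges to a directed minimizer $E$,
possibly trivial.
\end{lemma}

\begin{proof}
We use the standard calibration $Z_j=D\Phi_j(\nu_j)$, which is $C^1$ and
divergence free by \eqref{eq:divergence}. Convexity and homogeneity give
$Z_j\cdot\xi\le\Phi_j(\xi)$ for all $\xi$, with equality for $\xi=\nu_j$.
Thus $|Z_j|\le1+\varepsilon_j$ and $Z_j\cdot\nu_j\ge1-\varepsilon_j$. Given
$R>0$, take $0\le\eta\in C_c^1(\R^{n+1})$ with $\eta=1$ on $B_R$. By the
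divergence theorem,
\begin{equation}\label{eq:calibration}
 (1-\varepsilon_j)\int\eta\,d|D\chi_{E_j}|
 \le\int_{\partial E_j}\eta\,Z_j\cdot\nu_j\,d\Hn
 =\int_{E_j}Z_j\cdot D\eta .
\end{equation}
The right side is bounded in $j$. By $BV$ compactness and a diagonal
argument, a subsequence converges to a directed set $E$ of locally finite
perimeter.

Let $F$ have locally finite perimeter, with $E\triangle F\Subset B_R$.
Since $F=E$ wherever $D\eta\ne0$, replacing $E_j$ by $F$ in the last
integral of \eqref{eq:calibration} changes it by at most
$(1+\varepsilon_j)\int_{E_j\triangle E}|D\eta|$, which tends to $0$. By the
Gauss--Green formula,
\[
 \int_FZ_j\cdot D\eta=\int\eta\,Z_j\cdot\nu_F\,d|D\chi_F|
 \le(1+\varepsilon_j)\int\eta\,d|D\chi_F| .
\]
Lower semicontinuity now yields
$\int\eta\,d|D\chi_E|\le\int\eta\,d|D\chi_F|$. The two measures agree
outside $B_R$, so $|D\chi_E|(B_R)\le|D\chi_F|(B_R)$.
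\end{proof}

\section{Rigidity of Directed Euclidean Minimizers}\label{sec:rigidity}

This section is purely Euclidean. Its result is also
\cite[Proposition~3.1]{CL}, and the proof is a version of the classical
argument of Fleming \cite{Fleming} and De Giorgi \cite{DeGiorgi}. We use
the following facts about minimizers in $\R^{n+1}$; see \cite{Giusti} or
\cite[Chapters~21 and~28]{Maggi}.
\begin{itemize}
\item[(F1)] \emph{Monotonicity.} If $0\in\partial E$, the ratio
$\Theta_E(r):=|D\chi_E|(B_r)/(\omega_nr^n)$ is bounded, nondecreasing and
at least $1$. If it is constant, then $E$ is a cone with vertex $0$. Here
$\omega_n$ is the volume of the unit ball of $\R^n$.
\item[(F2)] \emph{Compactness.} Every sequence of minimizers has a
subsequence that converges to a minimizer, with weak-$*$ convergence of the
perimeter measures.
\item[(F3)] \emph{Regularity} \cite[Theorem~28.1]{Maggi}. If $n\le7$, then
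outside a discrete set $\partial E$ is a smooth embedded minimal
hypersurface, with $E$ locally on one side of it.
\end{itemize}

\begin{proposition}\label{prop:rigidity}
For $2\le n\le7$, every nontrivial directed minimizer $E\subset\R^{n+1}$
is a halfspace.
\end{proposition}

\begin{proof}
Translate so that $0\in\partial E$. By (F2), there are $R_i\to\infty$ such
that $R_i^{-1}E$ converges to a directed minimizer $K$, and
$\Theta_K(r)=\Theta_E(\infty)\ge1$ for almost every $r$. Thus
$0\in\partial K$, and $K$ is a cone by (F1). It suffices to show that $K$
is a halfspace. Indeed, then $1\le\Theta_E\le\Theta_E(\infty)=1$, so $E$ is
a cone and $E=K$.

The singular set of $\partial K$ is discrete and invariant under
dilations, hence contained in $\{0\}$. So $\Gamma=\partial K\cap\Sph^n$ is
a smooth closed minimal hypersurface of $\Sph^n$. Since $K$ is directed,
$w:=\nu_K\cdot e_{n+1}\ge0$, where $\nu_K$ is the outer normal. This
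function is homogeneous of degree zero and satisfies the Jacobi equation
$\Delta w+|A|^2w=0$ on $\partial K\setminus\{0\}$, where $A$ is the second
fundamental form. Therefore
\[
 \Delta_\Gamma w=-|A|^2w\le0\qquad\text{on }\Gamma .
\]
By the maximum principle $w$ is constant on each component of $\Gamma$, and
so $|A|^2w=0$.

If $w\equiv0$, then $\partial_{n+1}\chi_K=0$, so $K$ is invariant under
vertical translations. Then $\partial K$ is smooth at $0$, because it is
smooth at $e_{n+1}$. A cone that is smooth at its vertex is a halfspace.

Otherwise $A=0$ on some component of $\Gamma$, which is then an equator.
Any other component would lie in an open hemisphere. This is impossible,
since every linear function $\ell$ satisfies
$\Delta_\Gamma\ell=-(n-1)\ell$ and so has mean zero on each component.
Hence $\partial K$ is a hyperplane and $K$ is a halfspace.
\end{proof}

\section{Extremal Pairs and Proof of Theorem~\ref{thm:main}}
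\label{sec:proof}

In this section we find two points whose normals can be followed to the
limit. We first recall the De Giorgi--Nash estimate.

\begin{lemma}[{\cite[Theorem~8.22]{GT}}]\label{lem:dgn}
Let $w\in C^1$ be a bounded weak solution of $\diver(aDw)=0$ in
$\{|y|<R\}\subset\R^n$, where $a$ is a measurable symmetric matrix field
with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. Then
\[
 |w(y)-w(0)|\le C(|y|/R)^\alpha\sup|w|\qquad(|y|<R),
\]
where $C,\alpha>0$ depend only on $n,\lambda,\Lambda$.
\end{lemma}

In the next two lemmas, $u\in C^2(\R^n)$ solves \eqref{eq:pde}. We write
$E$ for its subgraph, $\Sigma$ for its graph and $\nu$ for the upward unit
normal. For $p\in\R^{n+1}$ and $\xi\in\Sph^n$, set
\[
 H(p,\xi):=\{X\in\R^{n+1}:(X-p)\cdot\xi<0\}.
\]

\begin{lemma}[Tangent halfspace]\label{lem:tangent}
Let $p\in\Sigma$, and suppose that $|\nu-\nu(p)|<1$ on
$\Sigma\cap B_r(p)$. Then
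\begin{equation}\label{eq:volume}
 \bigl|\bigl(E\triangle H(p,\nu(p))\bigr)\cap B_\rho(p)\bigr|
 \le C(\rho/r)^\alpha\rho^{n+1}\qquad(0<\rho\le r/4),
\end{equation}
where $C,\alpha>0$ depend only on $n$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and choose orthonormal coordinates
$(y,s)\in\R^n\times\R$ in which $p=0$ and $\nu(p)=e_{n+1}$. On
$\Sigma\cap B_1$ the angle between $\nu$ and $e_{n+1}$ is less than
$60^\circ$. Consider a segment in $B_1$ whose direction is within
$30^\circ$ of $e_{n+1}$. Wherever it meets $\Sigma$, its direction has
positive scalar product with $\nu$, so it passes transversally from $E$ to
the exterior of $E$. In particular, it meets $\Sigma$ at most once.

For $|y|<1/4$, this applies to the segments from $(y,-\frac12)$ to $0$ and
from $0$ to $(y,\frac12)$. Hence $(y,-\frac12)\in E$ and
$(y,\frac12)\notin\overline E$. The vertical segment between these two
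points therefore meets $\Sigma$ exactly once, at a point $(y,v(y))$, and
\[
 E=\{s<v(y)\}\qquad\text{in }\{|y|<\tfrac14,\ |s|<\tfrac12\}.
\]
The implicit function theorem gives $v\in C^2$, with $v(0)=0$, $Dv(0)=0$
and $|Dv|<\sqrt3$.

As noted after \eqref{eq:divergence}, $v$ solves \eqref{eq:pde} in the new
coordinates. Testing this equation with $\partial_k\psi$, for
$\psi\in C_c^\infty$, shows that $\partial_kv$ is a weak solution of
\[
 \diver\bigl(D^2\varphi(Dv)\,D\partial_kv\bigr)=0 .
\]
By \eqref{eq:graph-elliptic}, the coefficient matrix has eigenvalues in
$[\frac1{16},\frac32]$. Lemma~\ref{lem:dgn} gives $|Dv(y)|\le C|y|^\alpha$,
and hence $|v(y)|\le C|y|^{1+\alpha}$. The left side of \eqref{eq:volume}
is at most $\int_{|y|<\rho}|v|\,dy\le C\rho^{n+1+\alpha}$.
\end{proof}

The next lemma supplies two points at which Lemma~\ref{lem:tangent}
applies, with a radius comparable to their distance.

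\begin{lemma}[Extremal pair]\label{lem:pair}
If $u$ is not affine, there are $p,q\in\Sigma$ with
$|\nu(p)-\nu(q)|\ge1$ such that, for $r=|p-q|/2$,
\[
 |\nu-\nu(p)|<1\ \text{ on }\Sigma\cap B_r(p),
 \qquad
 |\nu-\nu(q)|<1\ \text{ on }\Sigma\cap B_r(q).
\]
\end{lemma}

\begin{proof}
The set $G=\{(p,q)\in\Sigma\times\Sigma:|\nu(p)-\nu(q)|\ge1\}$ is closed in
$\R^{2n+2}$. If it were empty, \eqref{eq:volume} would hold for every $r$.
Letting $r\to\infty$ would show that $E$ is a halfspace, so that $u$ is
affine. (This is Moser's argument \cite{Moser}; compare
\cite[Lemma~2.2]{CL}.) Hence $G\ne\emptyset$, and the proper function
\[
 f(p,q):=3|p-q|+|p|+|q|
\]
attains its minimum over $G$ at some pair $(p,q)$. Put $r=|p-q|/2>0$. If
$q'\in\Sigma\cap B_r(p)$, then $|q'-q|<3r$, and so
\[
 f(p,q')<3r+|p|+(|q|+3r)=f(p,q).
\]
Thus $(p,q')\notin G$, that is, $|\nu(q')-\nu(p)|<1$. Since $f$ and $G$ are
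symmetric, the same holds at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\le n\le7$, and suppose that no $\delta_n$ works. Then there are
integrands $\Phi_j$ with $\|\Phi_j-1\|_{C^2(\Sph^n)}<1/(4j)$, and nonaffine
entire solutions $u_j$ for them, with subgraphs $E_j$. Let $p_j,q_j$ be
given by Lemma~\ref{lem:pair}. Translations and dilations of $\R^{n+1}$
preserve entire graphs, their normals and equation \eqref{eq:pde}, so we
may assume that $p_j=0$ and $|q_j|=2$. Then \eqref{eq:volume} holds for
$E_j$ at both points, with $r=1$.

By Lemma~\ref{lem:compactness}, along a subsequence $E_j$ converges to a
directed minimizer $E$, and
\[
 q_j\to q,\qquad \nu_j(0)\to\xi,\qquad \nu_j(q_j)\to\zeta,
 \qquad |\xi-\zeta|\ge1 .
\]
Letting $j\to\infty$ in \eqref{eq:volume} gives, for $0<\rho\le1/4$,
\begin{equation}\label{eq:limit}
 \bigl|\bigl(E\triangle H(0,\xi)\bigr)\cap B_\rho\bigr|
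 +\bigl|\bigl(E\triangle H(q,\zeta)\bigr)\cap B_\rho(q)\bigr|
 \le2C\rho^{n+1+\alpha}.
\end{equation}
In particular $E$ has density $1/2$ at $0$ and at $q$. It is therefore
nontrivial, and by Proposition~\ref{prop:rigidity} it is a halfspace, whose
boundary contains $0$ and $q$. Each term on the left of \eqref{eq:limit} is
then a constant multiple of $\rho^{n+1}$, and letting $\rho\to0$ shows that
both vanish. So $\xi$ and $\zeta$ both equal the outer normal of $E$, which
contradicts $|\xi-\zeta|\ge1$.
\end{proof}

\end{document}
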